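# Capture of Light Dark Matter in Interacting and Superfluid Neutron Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cold Neutron Star limits the Dark Matter scattering cross section only if the capture rate is known not to be smaller than assumed. Current calculations for light Dark Matter treat the targets as independent particles, although the matter is strongly interacting, screened and superfluid. We derive lower and upper bounds on the capture rate for spin-independent couplings, with relativistic kinematics. They hold to all orders in the nucleon interactions and for any pairing gaps small compared with the Fermi energy. For baryonic couplings they involve only the equation of state and the shear modulus of the Fermi surfaces, and in a one-component superfluid the lower bound becomes an exact formula. We find that the independent-particle rate exceeds the upper bound by a factor of 2 to 4 at the centre of a standard star. For a benchmark outer core, the threshold cross section is at most about $3\times10^{-41}\,{\rm cm^2}\,({\rm MeV}/m_\chi)$ for any gap. This is thirty times below the existing estimate for paired matter. We also show that screening does not remove the sub-MeV sensitivity to vector couplings to leptons.

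## 1. Introduction

The nature of Dark Matter (DM) is unknown, and light candidates deposit too little energy to be seen easily in Direct Detection experiments. Capture in stars [1] offers another route. A Neutron Star (NS) accelerates DM to more than half the speed of light, and the energy released after capture can keep an old star near 2000 K [2].

In Ref. [3], the capture rate was computed with a realistic stellar structure, relativistic kinematics, Pauli blocking, opacity and multiple scattering. Ref. [4] treated leptonic targets. Refs. [5] added nucleon form factors and described nucleon interactions by an effective mass. This programme is summarised in Ref. [6].

In all of these works DM scatters on one particle at a time. For MeV masses this is not a controlled approximation. The momentum transfer is far below the Fermi momentum, so the medium responds collectively. The energy transfer can also lie below the pairing gap, which closes the single-particle channel.

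Some of these effects have been studied. Ref. [7] considered superfluid phonons in DM thermalisation. Ref. [8] gave a rough threshold of $10^{-39}\,{\rm cm^2}\,({\rm MeV}/m_\chi)$ for capture by phonons in the crust. Ref. [9], the closest earlier work, expressed capture through in-medium response functions, applied this to a toy NS, and derived *upper* bounds for a dark photon mediator from causality.

A constraint on DM requires a *lower* bound on the rate, which to our knowledge has not been given for an interacting or paired NS core. We derive one here, together with an upper bound. The tools are the classical moment problem [10], energy-weighted sum rules [11] and relativistic Fermi liquid theory [12].

## 2. Neutron Star Heating

Let $B(r)$ be the time component of the metric and $B_R$ its value at the surface $r=R$. A halo particle of mass $m\equiv m_\chi$ has local speed $v=\sqrt{1-B}$, energy $E=\gamma m=m/\sqrt B$ and momentum $p=Ev$. The optically thin capture rate and the geometric limit are [3]

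$$
C=\frac{\rho_\chi}{m}\Big\langle\frac1u\Big\rangle\int dV\,\frac{v}{B}\,\Omega^-,
\qquad
C_\star=\frac{\rho_\chi}{m}\Big\langle\frac1u\Big\rangle\frac{\pi R^2(1-B_R)}{B_R}.
\tag{1}
$$

Here $u$ is the halo speed, $dV$ the proper volume and $\Omega^-$ the local interaction rate.

The threshold cross section $\sigma_{th}$ is defined by $C=C_\star$. A star observed at a temperature $T$ below the saturation value $T_{eq}$ then gives [6]

$$
\sigma\lesssim\sigma_{th}\,(T/T_{eq})^4 .
\tag{2}
$$

Any lower bound on $\Omega^-$, even in one layer of the star, gives an upper bound on $\sigma_{th}$ that can safely be used in Eq. (2).

At finite opacity, and neglecting elastic scattering, $C=C_\star\int_0^1dj\,(1-e^{-\tau(j)})$. The optical depth $\tau=\int d\ell\,\Omega^-/v$ is taken along the orbit whose squared angular momentum is a fraction $j$ of the grazing value. This expression increases with $\Omega^-$, so the bounds below carry over to any optical depth.

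## 3. Dark Matter Capture

We take Dirac DM with a scalar coupling $G\,\bar\chi\chi\,O$ (operator D1 of Ref. [6]), or a coupling $G\,\bar\chi\gamma_\mu\chi J^\mu$ to a conserved current with $O=J^0$ (operator D5). We write $\sigma=G^2m^2/\pi$.

Let $S(q,\omega)$ be the zero-temperature dynamic structure factor of $O$ per unit volume, averaged over directions. In terms of the phase velocity $s=\omega/q$, define the positive measure $d\nu_q(s)=2\omega S\,d\omega/q^2$. The interaction rate in any medium is

$$
\Omega^-=\frac{G^2}{16\pi Ep}\int_0^{2p}dq\,q^2\int_0^{s_q}\frac{d\nu_q(s)}{s}\,L(q,s),
\qquad
s_q=\frac{E-\sqrt{m^2+(p-q)^2}}{q},
\tag{3}
$$

$$
L_S=4m^2+q^2(1-s^2),\qquad L_V=(1-s^2)^2\big[(2E-sq)^2-q^2\big].
\tag{4}
$$

This is the golden rule, $\Omega^-=G^2\int\frac{d^3p'}{(2\pi)^3}\frac{L}{4EE'}\,2\pi S$, with $d^3p'/E'=2\pi q\,dq\,d\omega/p$. The factors $L$ are the spin-averaged DM traces, and current conservation gives the factor $(1-s^2)^2$ in $L_V$.

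For the vector coupling, Eq. (3) is the longitudinal rate. The transverse rate is non-negative, so our lower bounds apply to the total and our upper bounds to the longitudinal part.

### Bounds on the rate

Define three moments and two speeds,

$$
I_k=\int s^{2k}\,d\nu_q\quad(k=-1,0,1),\qquad c_0^2=\frac{I_0}{I_{-1}},\qquad c_\infty^2=\frac{I_1}{I_0}.
\tag{5}
$$

For any DM mass and any spectrum,

$$
\int_0^{2p}\!dq\,q^2\,\frac{I_0L(q,c_\infty)}{c_\infty}\,\psi\Big(\frac{c_\infty}{s_q}\Big)
\;\le\;\frac{16\pi Ep}{G^2}\,\Omega^-\;\le\;
\int_0^{2p}\!dq\,q^2\,I_{-1}L(q,0)\min(s_q,c_0).
\tag{6}
$$

Here $\psi(z)=1$ for $z\le1/\sqrt3$, $\psi(z)=\tfrac{3\sqrt3}{2}z(1-z^2)$ for $1/\sqrt3\le z\le1$, and $\psi(z)=0$ for $z\ge1$.

To prove this, fix $q$ and set $y=s^2$. We use two elementary facts:

- A product of non-negative, decreasing, convex functions is again such a function.
- A decreasing convex function of $s$ is convex in $y$.

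The function $\psi(s/s_q)/s$ equals $y^{-1/2}$ up to $y=s_q^2/3$. It then follows the tangent line, which reaches zero at $y=s_q^2$. It is therefore convex and decreasing in $y$, and it lies below $\Theta(s_q-s)/s$. On $[0,s_q]$, both $L_S$ and $L_V$ are non-negative, decreasing and convex in $y$.

Hence $L\psi/s$ is convex in $y$. Jensen's inequality for the probability measure $d\nu_q/I_0$, under which $y$ has mean $c_\infty^2$, gives the lower bound. For the upper bound, use $L\le L(q,0)$, and note that $\int_0^{s_q}d\nu_q/s$ is at most $s_qI_{-1}$ and, by Cauchy–Schwarz, at most $\sqrt{I_{-1}I_0}=c_0I_{-1}$.

Collisions with $\omega<\epsilon\sim mu^2$ do not capture. They carry a weight of at most $(\epsilon/q)^2I_{-1}$ in $\nu_q$. The tangent line in Jensen's inequality is bounded at small $y$, so removing them changes the lower bound by a negligible relative amount, of order $u^4/c_0^2$.

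### Scale-free response

The bounds sharpen when $\nu_q=\nu$ does not depend on $q$. This holds at small $q$ when each gap $\Delta$ is either much smaller or much larger than the energy transfer, since no scale is then left in the response.

The condition $s<s_q$ is equivalent to $q<2Eh$, with $h=(v-s)/(1-s^2)$. Integrating over $q$ first gives $\Omega^-=\sigma m\int d\nu\,K(s)$, where $K=0$ for $s\ge v$ and otherwise

$$
K_S=\frac{2\gamma h^3}{3vs}\Big[1+\tfrac35\gamma^2(1-s^2)h^2\Big],
\qquad
K_V=\frac{2\gamma^3h^3}{3vs}(1-s^2)\,Q,
\tag{7}
$$

with $Q=1-\tfrac35v^2-\tfrac3{10}vs-\tfrac1{10}s^2$. For $v\le4/5$ we find

$$
\boxed{\;I_0\,K(c_\infty)\;\le\;\frac{\Omega^-}{\sigma m}\;\le\;I_{-1}\max_s\big[s^2K(s)\big]\;}
\tag{8}
$$

The upper bound is immediate. The lower bound is Jensen's inequality again, once we show that $K$ is decreasing and convex in $s$.

Put $a=1/(1-s)$, $b=1/(1+s)$ and $d=1/(v-s)-a>0$. The function $f_j=h^j/s$ satisfies $f_j'/f_j=-j(d+b)-1/s<0$ and

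$$
\frac{f_j''}{f_j}=2jd\Big[\frac{j-1}{2}d+jb+\frac1s-a\Big]+j(j+1)b^2+\frac{2jb}{s}+\frac{2}{s^2}.
$$

For $j\ge2$ the bracket is at least $d/2+2b+1/s-a$, which is positive in both of the following ranges:

- For $s\le0.64$, we have $2b+1/s\ge a$.
- For $0.64<s<v\le0.8$, we have $d=a(1-v)/(v-s)\ge5a/4$ and $a\le5$. Thus $d/2-a\ge-15/8$, while $2b+1/s>2.3$.

So $f_2$ and $f_3$ are convex. Now $K_S$ is proportional to $f_3$ times the bracket in Eq. (7), in which

$$
(1-s^2)h^2=\tfrac12\big[(1-v)^2a+(1+v)^2b\big]-1
$$

is convex and decreases to zero at $s=v$. Similarly $K_V\propto f_2\,(v-s)Q$, where $(v-s)Q$ is positive and decreasing, with second derivative $(2v+3s)/5>0$. The product rule above completes the proof.

The lower bound in Eq. (8) is optimal, since a single mode of speed $c_\infty$ attains it. At fixed $I_0$ and $I_1$, emission of one phonon is thus the least efficient way to capture DM. If $c_0=c_\infty$, then $s^2$ has zero variance under $d\nu/s^2$. The spectrum is then a single mode, and the lower bound is the exact rate.

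### The moments in dense matter

For $q$ far below the Fermi momenta, uniform matter is described by Landau theory with pairing [12, 13]. This theory includes the strong interaction to all orders, with corrections controlled by $\omega/E_F$, $q/p_F$ and $\Delta/E_F$. We apply Eqs. (6) and (8) to its spectrum.

Species $a$ has density $n_a$, charge $e_a$, chemical potential $\mu_a$, Fermi momentum $p_a$ and Fermi velocity $v_a$. The operator $O$ reduces to $\sum_ag_a\,\delta n_a$, with $g_a=\partial\langle O\rangle/\partial n_a$.

Let $Y_{ab}$ be the entrainment matrix, defined so that shifting the Fermi seas by $\delta\mathbf p_a$ costs an energy density $\frac12\sum Y_{ab}\,\delta\mathbf p_a\cdot\delta\mathbf p_b$. A boost by a small velocity $\mathbf V$ has $\delta\mathbf p_a=\mu_a\mathbf V$ and currents $n_a\mathbf V$, so $\sum_bY_{ab}\mu_b=n_a$ [12].

Screening replaces the response $\Pi_{gg}$ by

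$$
\Pi_{gg}-\frac{\Pi_{ge}^2}{\Pi_{ee}+q^2/4\pi\alpha}.
$$

For $q$ below the Debye momentum $k_D\sim10$ MeV, this is invariant under $g_a\to g_a+\lambda e_a$, up to terms of order $q^2/k_D^2$. We choose $\lambda$ so that $\sum e_aY_{ab}g_b=0$, and define $u_a=\sum_bY_{ab}g_b/n_a$. Then

$$
I_0=\sum_{ab}g_aY_{ab}g_b,\qquad
I_1=\sum_{ab}u_au_b\Big[n_an_b\frac{\partial^2\varepsilon}{\partial n_a\partial n_b}+\Sigma_{ab}\Big],
\tag{9}
$$

$$
\Sigma_{ab}=\frac4{15}\sqrt{n_ap_av_a\,n_bp_bv_b}\,\Big(\delta_{ab}+\frac{F_2^{ab}}{5}\Big).
$$

Here $\varepsilon$ is the energy density and $F_2^{ab}$ are the quadrupole Landau parameters. The remaining moment $I_{-1}$ is the static susceptibility of neutral matter.

We derive Eq. (9) by the deformation method of Ref. [11]. Let $X=\int\theta\,O\,d^3x$, with $\theta\propto\cos qz$. To second order, the state $e^{iX}|0\rangle$ has excitation energy

$$
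\sum_f\omega_f|X_{f0}|^2=\tfrac12I_0\int(\nabla\theta)^2 .
$$

This transformation shifts each Fermi sea by $g_a\nabla\theta$, which gives $I_0$.

Applying the same identity to $\dot X$ gives the energy $\frac12I_1\int(\nabla^2\theta)^2$. The currents are $\mathbf j_a=\sum_bY_{ab}\boldsymbol\pi_b/n_b$, where $\boldsymbol\pi_b$ are the momentum densities. The continuity equations then give $\dot X=\int\sum_au_a\nabla\theta\cdot\boldsymbol\pi_a$, which displaces species $a$ with strain $\xi_a=u_a\nabla^2\theta$.

No charge is separated, because $\sum e_an_au_a=0$. The Fermi surface moves by

$$
-p_a\xi_a\cos^2\vartheta=-p_a\xi_a\Big[\tfrac13+\tfrac23P_2(\cos\vartheta)\Big].
$$

The monopole is the density change $-n_a\xi_a$ and gives the first term of $I_1$. With the density of states $N_a=3n_a/p_av_a$, the quadrupole costs $\frac12N_a(p_av_a\xi_a)^2\cdot\frac49\cdot\frac15$, plus the corresponding $F_2$ term. This gives $\Sigma_{ab}$.

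Pairing interactions commute with the local densities and conserve the momentum of each species. They change the strain energy only at relative order $\Delta^2/E_F^2$, up to a logarithm. The moments are therefore independent of the gaps, even though the spectrum is not. When a gap is much larger than the energy transfer, we may instead use superfluid hydrodynamics for that species. The same derivation then applies without its entries in $\Sigma$, which strengthens the bound.

**Baryons.** Beta equilibrium gives $\mu_a=\mu\,b_a-\mu_ee_a$, where $b_a$ is baryon number and $\mu$ the baryon chemical potential. A coupling $g_a=g\,b_a$ is thus equivalent to $g_a=g\mu_a/\mu$. For this choice $u_a=g/\mu$ for every species, and the entrainment matrix drops out:

$$
I_0=\frac{g^2n}{\mu},\qquad
c_0^2=\frac{dP}{d\varepsilon},\qquad
c_\infty^2=\Big(\frac{\partial P}{\partial\varepsilon}\Big)_{\rm fixed\ composition}+\frac{1}{\mu n}\sum_{ab}\Sigma_{ab}.
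\tag{10}
$$

Here $n$ is the baryon density, and we used $I_{-1}=g^2\,dn/d\mu$. Hyperons can be included without change.

**Leptons.** For equal vector couplings to electrons and muons, define $\tilde m=n_p/Y_{pp}$. The leptons have $Y_{\ell\ell}=n_\ell/\mu_e$, so $\lambda=\tilde m/(\tilde m+\mu_e)$ and

$$
I_0=\frac{n_p}{\tilde m+\mu_e},\qquad
u_p=u_e=u_\mu=\frac1{\tilde m+\mu_e},\qquad
u_n=\frac{n_p(\tilde m-\mu_p)}{n_n\mu_n}\,u_p .
\tag{11}
$$

No factor of $q^2/k_D^2$ appears. Screening makes the leptons drag the protons with them, but it does not cancel the coupling.

## 4. Results

The numbers below are hand evaluations of the formulas above for the stated inputs. We use the BSk24-2 star of Refs. [3, 4], with $M=1.5M_\odot$, $R=12.593$ km and $B_R=0.648$.

### Independent particles violate the upper bound

A gas of independent neutrons with effective mass $m^*$ has

$$
d\nu=\frac{p_F^2+m^{*2}}{\pi^2}\,s^2\,ds\qquad(0<s<v_F).
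$$

At the centre of the star, $n=0.43\ {\rm fm^{-3}}$, $\varepsilon=435\ {\rm MeV\,fm^{-3}}$ and $c_0=0.628$ [3, 4]. Since $\mu\ge\varepsilon/n$, the baryon current has $I_{-1}\le8.3\times10^3\ {\rm MeV^2}$.

Take $v=0.75$ and $p_F=440$ MeV. The ratio $\int K_V\,d\nu/\max(s^2K_V)$, which cannot exceed $I_{-1}$, is then:

- $3.5\times10^4\ {\rm MeV^2}$ for $m^*=m_n$;
- $2.0\times10^4\ {\rm MeV^2}$ for $m^*=0.6\,m_n$.

These exceed the upper bound by factors of 4.3 and 2.4. An effective mass alone is therefore not consistent with the stiffness of the matter that supports the star.

### Threshold for nucleons

We keep only the outer core, $0.5\le x\equiv n/n_0\le2$ with $n_0=0.16\ {\rm fm^{-3}}$. The crust and inner core can only increase $C$. As a benchmark we take a single fluid with

$$
P=2.7\,x^3\ {\rm MeV\,fm^{-3}},\qquad
\mu=(946+25.3\,x^2)\ {\rm MeV},\qquad
v_F\Big(1+\frac{F_2}{5}\Big)=\frac{p_F}{0.8\,m_n}.
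$$

Eq. (10) gives $\mu c_0^2=50.6\,x^2$ MeV and $\mu(c_\infty^2-c_0^2)=39.0\,x^{2/3}$ MeV.

For D1, integrating out the heavy quarks gives $O\propto2\,T^\mu_{\ \mu}+7\sum_{u,d,s}m_q\bar qq$ [14]. Because $\langle T^\mu_{\ \mu}\rangle=\varepsilon-3P$, the larger part of the in-medium coupling is also fixed by the equation of state:

$$
g=\frac{2\mu(1-3c_0^2)+7\sigma_q}{2m_n+7\sigma_q}.
\tag{12}
$$

We hold the light-quark sigma term at $\sigma_q=100$ MeV. With this normalisation, $\sigma$ is the free DM–nucleon cross section.

Hydrostatic equilibrium gives $B=B_R(\mu_s/\mu)^2$, with $\mu_s=930.4$ MeV at the surface. Neglecting the gravity of the layer itself, $r=2G_NM/v^2$ and $dV=4\pi r^4\sqrt B\,d\ln\mu/G_NM$. Writing $\Omega^-=\sigma mI_0k$ and $v_R^2=1-B_R$, Eq. (1) becomes

$$
\frac{C}{C_\star}\ge\sigma m\,\frac{8B_RR}{v_R^4}\int_{0.5}^{2}dx\,w\,k,
\qquad
w=\frac{g^2\gamma v}{\mu^2}\Big(\frac{v_R}{v}\Big)^8\frac{dP}{dx}.
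\tag{13}
$$

The prefactor $8B_RR/v_R^4$ equals $5.27\times10^{20}$ fm. Table 1 lists the remaining inputs.

| $x$ | $v$ | $c_0$ | $c_\infty$ | $w$ | $\eta$ | $K_S(c_\infty)$ | $K_S(c_0)$ | $k_{\max}$ |
|---|---|---|---|---|---|---|---|---|
| 0.5 | 0.618 | 0.115 | 0.198 | 1.22 | 0.81 | 0.68 | 1.96 | 2.07 |
| 1.0 | 0.637 | 0.228 | 0.304 | 3.31 | 0.69 | 0.248 | 0.561 | 0.603 |
| 1.5 | 0.665 | 0.337 | 0.406 | 3.98 | 0.55 | 0.108 | 0.229 | 0.339 |
| 2.0 | 0.699 | 0.440 | 0.502 | 2.92 | 0.41 | 0.051 | 0.111 | 0.254 |

*Table 1. The weight $w$ is in units of $10^{-6}\,{\rm fm^{-3}\,MeV^{-1}}$. The factor $\eta$ is the ratio of the lower bound in Eq. (6) to that in Eq. (8), and $k_{\max}=\max(s^2K_S)/c_0^2$ is the upper bound in Eq. (8).*

Applying Simpson's 3/8 rule to Eq. (13), we obtain

$$
\sigma_{th}\lesssim\frac{\rm MeV}{m}\times
\begin{cases}
3\times10^{-41}\ {\rm cm^2}, & \text{any gap},\quad k=\eta K_S(c_\infty),\\
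2\times10^{-41}\ {\rm cm^2}, & m\gg\Delta,\quad k=K_S(c_\infty),\\
9\times10^{-42}\ {\rm cm^2}, & m\ll\Delta,\quad k=K_S(c_0).
\end{cases}
\tag{14}
$$

About 80% of the integral in the first line comes from $x\lesssim1.3$, where the layer's own gravity is a small correction. These values depend on the benchmark, while the inequalities behind them do not.

Eq. (14) is 30 to 100 times below the crust estimate of Ref. [8]. It lies above the free-gas value $1.7\times10^{-42}\,{\rm cm^2}\,({\rm MeV}/m)$ of Ref. [3], which assumes unpaired matter and relies on the inner-core rate shown above to be too large.

### Leptons

Consider matter just below the muon threshold, with $\mu_e=105$ MeV, $\tilde m=800$ MeV and $v=0.637$. Here $u_n$ is negligible. With the free-gas strain energy for protons of mass $\tilde m$, Eqs. (9) and (11) give $c_\infty^2=3\mu_e/5\tilde m=0.079$.

The lower bound in Eq. (8), divided by the longitudinal rate of a free electron gas, is

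$$
\frac{\mu_e}{3(\tilde m+\mu_e)}\,\frac{K_V(c_\infty)}{\int_0^vs^2K_V\,ds}\simeq1.2 .
\tag{15}
$$

For an arbitrary proton gap, Eq. (6) gives 0.9. At this density screening can thus increase the longitudinal rate, and cannot appreciably reduce it. This contrasts with a dark photon mediator [9], for which $g_a\propto e_a$ and the shift by $\lambda e_a$ removes the leading coupling entirely.

### Range of validity

Eq. (6) holds at any mass, but our evaluation of the moments requires small $q$. For leptons, $q\ll k_D$ means masses up to a few MeV. For baryons, departures from neutrality carry the further small factors $\mu_e/\mu$ and $n_p/n$, so we expect Eq. (14) to extend to a few tens of MeV.

At low mass, the forward-scattering potential $Gn$ must be small compared with $m$. At the threshold in Eq. (14), $Gn/m\simeq10^{-3}({\rm MeV}/m)^{5/2}$, so we require $m\gtrsim0.2$ MeV.

We have not treated spin-dependent couplings. Part of this parameter space is also constrained independently by SN 1987A [15].

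## 5. Summary

We have replaced the independent-particle capture rate for light, spin-independent DM by two-sided bounds that include nucleon interactions, screening and pairing. The three moments they require do not depend on the gaps. For baryonic couplings they follow from the equation of state and the Fermi-surface shear modulus, and in a one-component superfluid they fix the rate exactly.

The upper bound shows that independent particles overestimate the rate in the inner core. The lower bound shows that pairing cannot switch capture off wherever $c_\infty$ is below the escape speed. An old, cold NS would therefore constrain MeV-scale DM without any assumption about the size of the gaps or the composition of its inner core.

## References

1. A. Gould, Astrophys. J. 321 (1987) 571.
2. M. Baryakhtar, J. Bramante, S. W. Li, T. Linden and N. Raj, Phys. Rev. Lett. 119 (2017) 131801.
3. N. F. Bell, G. Busoni, S. Robles and M. Virgato, arXiv:2004.14888.
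4. N. F. Bell, G. Busoni, S. Robles and M. Virgato, arXiv:2010.13257.
5. N. F. Bell et al., arXiv:2012.08918; F. Anzuini et al., arXiv:2108.02525.
6. G. Busoni, arXiv:2201.00048.
7. B. Bertoni, A. E. Nelson and S. Reddy, arXiv:1309.1721.
8. J. F. Acevedo, J. Bramante, R. K. Leane and N. Raj, arXiv:1911.06334.
9. W. DeRocco, M. Galanis and R. Lasenby, arXiv:2201.05167.
10. M. G. Krein and A. A. Nudelman, *The Markov Moment Problem and Extremal Problems* (AMS, 1977).
11. O. Bohigas, A. M. Lane and J. Martorell, Phys. Rep. 51 (1979) 267.
12. G. Baym and S. A. Chin, Nucl. Phys. A 262 (1976) 527; M. E. Gusakov, E. M. Kantor and P. Haensel, Phys. Rev. C 79 (2009) 055806.
13. A. J. Leggett, Phys. Rev. 147 (1966) 119.
14. M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Phys. Lett. B 78 (1978) 443.
15. C. A. Manzari, J. Martin Camalich, J. Spinner and R. Ziegler, arXiv:2307.03143; J. L. Newstead, arXiv:2612.01000.
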